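# An elementary proof of the Gaussian scalar-help-vector rate region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Rahman and Wagner's characterization of the rate region of the Gaussian scalar-help-vector source-coding problem. The converse uses a diagonalization and the fact that the entropy of an exchangeable sequence is concave in its length. It needs no single-letter bound, Lagrange multipliers or enhancement, and it does not invoke the entropy power inequality. Singular covariance matrices require no separate treatment.

## 1. Introduction

### The theorem

Let $X=aY+N$, where $a\in\mathbb R^m$, and where $Y\sim\mathcal N(0,\sigma^2)$ and $N\sim\mathcal N(0,K_N)$ are independent, with $\sigma>0$ and $K_N\succeq0$. Let $(X^n,Y^n)$ consist of $n$ independent copies $(X(t),Y(t))$ of $(X,Y)$. Logarithms are to base 2, and $\log^+x=\log\max(1,x)$.

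A code consists of messages $C_1=f_1(X^n)$ and $C_2=f_2(Y^n)$ and a reconstruction $\hat X^n=g(C_1,C_2)$. For $D\succ0$, the triple $(R_1,R_2,D)$ is *achievable* if, for some $n$ and some code, each $C_i$ takes at most $2^{nR_i}$ values and
$$
\frac1n\sum_{t=1}^n \mathbb E\big[(X(t)-\hat X(t))(X(t)-\hat X(t))^T\big]\preceq D .
$$
The rate region $\mathcal R(D)$ is the set of pairs $(R_1,R_2)$ for which $(R_1,R_2,D)$ is a limit of achievable triples.

**Theorem (Rahman–Wagner [1, Theorem 1]).** *Let $D\succ0$ and $R_2\ge0$. Put*
$$
B=K_N+2^{-2R_2}\sigma^2aa^T,
$$
*and let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be the eigenvalues of $D^{-1/2}BD^{-1/2}$. Then $(R_1,R_2)\in\mathcal R(D)$ if and only if*
$$
R_1\ \ge\ \Phi(R_2,D):=\frac12\sum_{i=1}^m\log^+\lambda_i .\tag{1}
$$
*If the covariance $K_X$ of $X$ is nonsingular, then*
$$
\Phi(R_2,D)=\min\Big\{\frac12\log\frac{\det B}{\det K}\ :\ 0\preceq K\preceq D,\ K\preceq B\Big\}.\tag{2}
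$$

In [1] the region is stated using the minimum in (2), and singular $K_X$ is handled by a separate reduction. Formula (1) covers all cases.

### Previous proofs

Oohama [2] proved the case $m=1$. He bounds $nR_1$ below by a difference of two terms. One is controlled by the distortion and the other by the conditional entropy power inequality (EPI). Courtade [3] derives the same scalar converse from a strengthened EPI.

For general $m$, the simplest published proof I know is the original one [1]. Its main idea, *distortion projection*, is to keep only the directions in which the distortion constraint binds. The proof has four components:

1. a single-letter outer bound;
2. a seven-part structure theorem for (2), obtained from the Karush–Kuhn–Tucker (KKT) conditions with a multiplier of minimum trace;
3. an argument that an optimal Gaussian helper uses its full rate;
4. a reduction to Oohama's helper bound, and hence to the EPI.

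The theorem also follows from the later solution for a vector helper [4], which adds source enhancement to these tools. The alternative proof of that result in [5] uses KKT conditions and an extremal inequality proved by perturbation.

For the remote Wyner–Ziv problem, which has no rate-limited helper, Zahedi et al. [6, Lemma 2] evaluate the matrix problem in (2) by simultaneous diagonalization. Combining their observation with [1] shortens the linear algebra. The resulting proof would still rest on the EPI, whose usual proofs use the heat flow, the sharp Young inequality or transport maps (see [7]).

### What is new

The contribution is the proof of the converse. We keep Oohama's decomposition and the projection idea of [1], and we diagonalize as in [6]. There are two simplifications.

* **Components 1–3 disappear.** We choose coordinates from $B$ and $D$ alone and argue directly on the code of length $n$. The converse solves no optimization problem.
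* **Component 4 is replaced by a short symmetry argument** (Lemma 1), which uses only the chain rule and the fact that conditioning reduces entropy. This removes the one non-elementary input that a combination of [1], [2] and [6] would need.

The *statement* of Lemma 1 is known: it is the conditional EPI with a white Gaussian summand, rescaled. The concavity step in its proof is Han's inequality [8]. Related uses of partial sums and submodularity appear in [9, 10]. I have not seen this exact proof of the lemma elsewhere, but I claim no priority for that general technique.

Achievability uses the standard Berger–Tung scheme [11], as in [1]. The source sketches this scheme and refers elsewhere for details. We prove it in the appendix.

Beyond basic probability, we assume only the spectral theorem, Hadamard's determinant inequality, and the elementary properties of entropy [12, Chapters 2 and 8]. The last of these include the fact that a Gaussian maximizes entropy under a second-moment constraint.

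## 2. An entropy lemma

Write $\gamma=\frac n2\log(2\pi e)$ for the entropy of a standard Gaussian vector in $\mathbb R^n$.

**Lemma 1.** *Let $\xi$ be a random vector in $\mathbb R^n$ with finite second moment, let $C$ take finitely many values, and let $W\sim\mathcal N(0,I_n)$ be independent of $(\xi,C)$. If $h(\xi\mid C)\ge\gamma$, then*
$$
F(\theta):=h\big(\sqrt\theta\,\xi+\sqrt{1-\theta}\,W\ \big|\ C\big)\ \ge\ \gamma\qquad\text{for all }\theta\in[0,1].
$$

*Proof.* Let $W_1,\dots,W_k$ be independent copies of $W$, independent of $(\xi,C)$, and let $\bar W_j$ be the average of the first $j$ of them. Split $\sqrt k\,\xi$ into the $k$ pieces
$$
G_i=\frac{\xi}{\sqrt k}+W_i-\bar W_k,\qquad i=1,\dots,k .
$$
Put $h_j=h(G_1,\dots,G_j\mid C)$ and $h_0=0$.

Apply to $(G_1,\dots,G_j)$ a $j\times j$ orthogonal matrix with first row $(1,\dots,1)/\sqrt j$. The first output is
$$
\sqrt{j/k}\ \xi+\sqrt j\,(\bar W_j-\bar W_k),
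$$
and its Gaussian term has covariance $(1-j/k)I_n$. The other rows sum to zero, so they cancel the common term $\xi/\sqrt k-\bar W_k$. Their outputs are therefore $j-1$ independent standard Gaussian vectors. These are uncorrelated with $\bar W_j-\bar W_k$, and hence independent of $(\bar W_j-\bar W_k,\xi,C)$. Thus
$$
h_j=F(j/k)+(j-1)\gamma,\qquad 1\le j\le k.\tag{3}
$$
These numbers are finite, by the moment assumption and because $F(j/k)\ge h(\sqrt{j/k}\,\xi\mid C)$.

Given $C$, the $G_i$ are exchangeable. So for $1\le j<k$,
$$
h_{j+1}-h_j=h(G_{j+1}\mid G_1,\dots,G_j,C)\le h(G_{j+1}\mid G_2,\dots,G_j,C)=h_j-h_{j-1}.
$$
Hence $h_j$ is concave in $j$. We have $h_0=0$, and $h_k\ge k\gamma$ by (3) and the hypothesis. Therefore $h_j\ge j\gamma$, which by (3) says $F(j/k)\ge\gamma$.

Since $F(0)=\gamma$, this proves the lemma for rational $\theta$. For the remaining values, note that
$$
F(\theta)-\tfrac n2\log\theta=h\big(\xi+\sqrt{1/\theta-1}\ W\mid C\big)
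$$
is nonincreasing on $(0,1]$, because adding independent noise cannot decrease entropy. So $F(\theta)\ge\gamma+\frac n2\log(\theta/q)$ for every rational $q\in[\theta,1]$. Let $q\downarrow\theta$. ∎

## 3. Proof of the theorem

### Coordinates

Absorb $\sigma$ into $a$, so that $Y\sim\mathcal N(0,1)$, and put $s=2^{-2R_2}$.

For invertible $T$, replacing $(X,\hat X,D)$ by $(TX,T\hat X,TDT^T)$ gives an equivalent coding problem and replaces $B$ by $TBT^T$. It changes neither the $\lambda_i$ nor the minimum in (2). Taking $T$ to be $D^{-1/2}$ followed by a suitable orthogonal matrix, we may assume
$$
D=I,\qquad B=K_N+s\,aa^T=\operatorname{diag}(\lambda_1,\dots,\lambda_m).
$$
Let $r$ be the number of $\lambda_i$ exceeding 1, and let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$. Then $\Phi=\frac12\log\det\Lambda$, with $\Phi=0$ if $r=0$.

Identity (2) follows at once. If $K_X\succ0$, then $B\succeq sK_X\succ0$. Every feasible $K$ has $K_{ii}\le\min(1,\lambda_i)$, so Hadamard's inequality gives $\det K\le\prod_i\min(1,\lambda_i)$. Equality holds for the feasible matrix $\operatorname{diag}(\min(1,\lambda_i))$.

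### Converse

Take a code achieving $(R_1,R_2,I)$. We show that $R_1\ge\Phi$, and may assume $r\ge1$. Let $Z=bY+N'$ consist of the first $r$ coordinates of $X=aY+N$, and let $\hat Z$ consist of the first $r$ coordinates of $\hat X$. Then
$$
nR_1\ \ge\ I(Z^n;C_1\mid C_2)=h(Z^n\mid C_2)-h(Z^n\mid C_1,C_2).\tag{4}
$$

*The second term.* The error $Z^n-\hat Z^n$ lies in $\mathbb R^{nr}$ and has mean squared norm at most $nr$. By the Gaussian maximum-entropy bound,
$$
h(Z^n\mid C_1,C_2)\le h(Z^n-\hat Z^n)\le r\gamma.\tag{5}
$$

*The first term.* Let $M=O\Lambda^{-1/2}$, where the orthogonal matrix $O$ is chosen so that $\sqrt s\,Mb=\sqrt\theta\,e_1$ for some $\theta\ge0$. Since $N'$ has covariance $\Lambda-s\,bb^T$, the vector $MN'$ has covariance $I-\theta e_1e_1^T$. Hence $\theta\le1$, and the $r$ coordinate sequences of $(MZ)^n$ can be written as
$$
\sqrt\theta\,\xi+\sqrt{1-\theta}\,W_1,\quad W_2,\ \dots,\ W_r,\qquad\text{where }\xi=Y^n/\sqrt s .
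$$
Here the $W_i$ are independent standard Gaussian vectors in $\mathbb R^n$, independent of $(Y^n,C_2)$. The helper's rate constraint gives
$$
h(\xi\mid C_2)=h(\xi)-I(\xi;C_2)\ge(\gamma+nR_2)-nR_2=\gamma .
$$
By Lemma 1, $h((MZ)^n\mid C_2)\ge r\gamma$. Since $\log|\det M|=-\Phi$, this says
$$
h(Z^n\mid C_2)\ge r\gamma+n\Phi.\tag{6}
$$

Substituting (5) and (6) into (4) gives $R_1\ge\Phi$. So every achievable triple satisfies (1). As $\Phi$ is continuous in $(R_2,D)$ for $D\succ0$, every point of $\mathcal R(D)$ does too.

### Achievability

We use the following standard coding statement, proved in the appendix. Here $K_{X|U,V}$ denotes the conditional covariance matrix.

**Lemma 2 (Berger–Tung coding).** *Let $U-X-Y-V$ be a centered, jointly Gaussian Markov chain with $I(X;U)<\infty$. If $R_1>I(X;U\mid V)$, $R_2>I(Y;V)$ and $D\succ K_{X|U,V}$, then $(R_1,R_2,D)$ is achievable.*

Let $\eta_0,\dots,\eta_r$ be independent standard normal variables, independent of $(X,Y)$. Set
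$$
V=(1-s)Y+\sqrt{s(1-s)}\,\eta_0,\qquad U_i=\sqrt{1-1/\lambda_i}\ X_i+\eta_i\quad(1\le i\le r),
$$
with $U=0$ if $r=0$. Then $\operatorname{Var}(Y\mid V)=s$, so $I(Y;V)=R_2$ and $K_{X|V}=B$.

Thus, given $V$, the coordinates $X_i$ are independent with variances $\lambda_i$. For $i\le r$, observing $U_i$ raises the inverse variance of $X_i$ from $1/\lambda_i$ to $1/\lambda_i+(1-1/\lambda_i)=1$. Therefore
$$
K_{X|U,V}=\operatorname{diag}(\min(1,\lambda_i))\preceq I,\qquad I(X;U\mid V)=\frac12\sum_{i\le r}\log\lambda_i=\Phi .
$$
If $R_1\ge\Phi$, Lemma 2 shows that $(R_1+\varepsilon,R_2+\varepsilon,(1+\varepsilon)I)$ is achievable for every $\varepsilon>0$. Hence $(R_1,R_2)\in\mathcal R(I)$. This proves the theorem. ∎

## Appendix: proof of Lemma 2

This is the usual quantize-and-bin argument [11], with rejection sampling as the quantizer (compare [13]). Write $\approx$ between random objects whose laws are at total variation distance $o(1)$ as $n\to\infty$.

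**Step 1: one encoder.** Let $S-A-Q$ be a jointly Gaussian Markov chain with $I(A;Q)<\infty$, and let
$$
R>I(A;Q\mid S)=I(A;Q)-I(S;Q).
$$
We build a random code of rate $R$ whose encoder sees $A^n$ and whose decoder sees $S^n$. Its output $\hat Q$ will satisfy
$$
(S^n,A^n,\hat Q)\approx(S^n,A^n,Q^n).\tag{7}
$$

Let $\mu$ be the law of $Q^n$. Let $p_A$ and $p_S$ be the densities, with respect to $\mu$, of the conditional laws of $Q^n$ given $A^n$ and given $S^n$. Fix $\delta$ with $0<2\delta<R-I(A;Q\mid S)$, and put
$$
L=2^{n(I(A;Q)+\delta)},\qquad \ell=2^{n(I(S;Q)-\delta)}.
$$
By the law of large numbers, $p_A(Q^n)\le L$ and $p_S(Q^n)\ge\ell$ with probability $1-o(1)$.

Draw $J=\lceil nL\rceil$ independent words from $\mu$. Give each an independent uniform label from a set of size $\lfloor2^{nR}\rfloor$. The encoder accepts each word $u$ independently with probability $\min(1,p_A(u)/L)$, using uniform random numbers drawn in advance. It selects the first accepted word, or the first word if none is accepted. Call the selected word $\tilde Q$. The encoder sends its label.

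Let $z=\int\min(p_A,L)\,d\mu\le1$. Then $\mathbb Ez\ge\mathbb P(p_A(Q^n)\le L)\to1$. Given $A^n$, no word is accepted with probability $(1-z/L)^J\le e^{-nz}$. Otherwise $\tilde Q$ has density $\min(p_A,L)/z$, which is within total variation distance $1-z$ of $p_A$. Hence $(A^n,\tilde Q)\approx(A^n,Q^n)$. The encoder sees only $A^n$, so this relation persists when we adjoin any source variables that are conditionally independent of $Q^n$ given $A^n$, such as $S^n$.

The decoder outputs the first word $u$ that has the received label and satisfies $p_S(u)\ge\ell$. It outputs $0$ if there is none. The selected word passes both tests with probability $1-o(1)$. By Markov's inequality, the expected number of words with $p_S(u)\ge\ell$ is at most $J/\ell$. The labels are independent of the sources, the words and the selected index. So the probability that another word passes both tests is at most
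$$
\frac{J}{\ell\,\lfloor2^{nR}\rfloor}\longrightarrow0 .
$$
Thus $\hat Q=\tilde Q$ with probability $1-o(1)$, which proves (7).

**Step 2: two encoders.** Apply Step 1 at rate $R_2$ with $(S,A,Q)=(0,Y,V)$. Since $X-Y-V$ is a Markov chain, we may adjoin $X^n$. The output $\hat V$ therefore satisfies $(X^n,\hat V)\approx(X^n,V^n)$.

Independently, apply Step 1 at rate $R_1$ with $(S,A,Q)=(V,X,U)$, and give its decoder $\hat V$ in place of $V^n$. Applying the same random map to two inputs cannot increase their total variation distance. So (7) yields
$$
(X^n,\hat U,\hat V)\approx(X^n,U^n,V^n).
$$

**Step 3: distortion.** Form $\hat X^n$ by applying the linear estimator $\mathbb E[X\mid U,V]$ to $(\hat U,\hat V)$ letter by letter. Replace the result by $0$ if its squared norm exceeds $n(1+\operatorname{tr}K_X)$. By Step 2 and the law of large numbers, this replacement has probability $o(1)$, and
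$$
\Delta_n:=\frac1n\sum_{t=1}^n(X(t)-\hat X(t))(X(t)-\hat X(t))^T\longrightarrow K_{X|U,V}
$$
in probability. The operator norm of $\Delta_n$ is at most $\frac2n\|X^n\|^2+2(1+\operatorname{tr}K_X)$, which is bounded in $L^2$. Hence $\mathbb E\|\Delta_n-K_{X|U,V}\|\to0$.

For large $n$, this expectation is smaller than the least eigenvalue of $D-K_{X|U,V}$. The same then holds conditionally on some realization of the words, labels and uniform numbers. That realization is a deterministic code with $\mathbb E\Delta_n\preceq D$. ∎
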